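\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{infmain}{Informal statement of Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tot}{\mathbb E}
\newcommand{\phy}{\mathbb E_\vee}
\newcommand{\intl}{\mathbb E_<}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\LD}{\rightsquigarrow}
\newcommand{\MLD}{\leftrightsquigarrow}
\newcommand{\LI}{\sqsubset}
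\newcommand{\LIs}{\simeq}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}

\title[Substitutional cut and project sets: a short proof]{A short proof of the characterisation of substitutional cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cut and project set is the shadow, on a subspace, of the lattice points lying in a strip parallel to that subspace. Some of these patterns can also be produced by inflation and subdivision. Harriss, Koivusalo and Walton determined which ones: the inflation must lift to an automorphism of the scheme, and the window and its image must be Boolean combinations of one another's lattice translates, up to a shift. Their proof depends on the recognisability theorem for aperiodic substitutions and on the torus parametrisation of the hull. In this article we give a short, self-contained proof of the full theorem which uses neither.
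\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^d$ is a {\it Delone set} if its points keep a definite distance apart and leave no arbitrarily large holes. By a {\it pattern} we mean a Delone set whose points may carry finitely many colours. Many of the patterns of Aperiodic Order \cite{AOI} come from one of two constructions, substitution and cut and project, and this article concerns those which come from both.

A substitution inflates a pattern by a linear map $L$ and then redecorates it by a local rule. For expansive $L$ and aperiodic patterns of finite local complexity, the redecoration can be undone by another local rule. This is the recognisability theorem. It goes back to Moss\'e \cite{Mos92} for sequences and to Solomyak \cite{Sol98} for tilings, and was proved for general patterns by Walton \cite{Wal25}.

The cut and project method of Meyer \cite{Mey72} starts instead from a lattice $\Gamma$ in a space $\tot=\phy\oplus\intl$ and a {\it window} $W\subset\intl$. It keeps the lattice points whose $\intl$-component lies in $W$, and records their $\phy$-components. That the two constructions overlap has been known since de Bruijn's work on the Penrose tilings \cite{dB81}. Baake, Schlottmann and Jarvis \cite{BSJ91} showed how local rules correspond to Boolean operations on windows, and Harriss and Lamb \cite{HL04} studied substitutions for canonical projection tilings of Ammann--Beenker type. More recently, Bandt and Meyer \cite{BM26} have given a direct construction of self-similar planar cut and project sets from Pisot units. The general characterisation is the main theorem of Harriss, Koivusalo and Walton \cite{HKW25}. They call a pattern $\cP$ {\it strongly $L$-substitutional} if there is a pattern $\cP'$, with the same finite patches, such that $L\cP'$ and $\cP$ determine each other by local rules.

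\begin{infmain}
The cut and project sets with window $W$ are strongly $L$-substitutional precisely when there is a linear map $A$ of $\intl$ such that
\begin{itemize}
\item $L\oplus A$ is an automorphism of $\Gamma$, and
\item $A(W)$ and some translate of $W$ can each be built from the other by finitely many Boolean operations and translations by projected lattice vectors.
\end{itemize}
For expansive $L$, the map $A$ is contractive, and it is enough to build the translate of $W$ from $A(W)$.
\end{infmain}

The only earlier proof we know of is the original one, in \cite[Sections 4 and 5]{HKW25}. There, a lattice automorphism is obtained from the limit translation module, and two approximation arguments show that it preserves $\phy$ and $\intl$. Contractivity of $A$ is deduced from the torus parametrisation and a classification of the substitution maps on the hull. The reduction to a one-sided condition on the window is made by quoting recognisability from \cite{Wal25}.

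We replace these steps with two observations. The first is that $L$ acts continuously on the projected lattice, for the topology coming from $\intl$. We define $A$ as the continuous extension, so that $L\oplus A$ preserves both subspaces by construction. The second concerns expansive $L$. Suppose, ignoring the shift, that $A^{-1}W$ can be built from $W$. By summing a geometric series, all of the sets $A^{-n}W$ can be built from translates of $W$ by lattice vectors whose $\phy$-components are bounded independently of $n$. Only finitely many such translates meet a given ball of $\intl$, so the sets $A^{-n}W$ show only finitely many local pictures between them. Two levels must then show the same picture, and this inverts the construction. The same finiteness shows that $A$ is contractive.

No result from the literature on aperiodic order is assumed, but several ideas are borrowed. The definitions, and the plan of working with return vectors and constructable windows, are those of \cite{HKW25}. The lemmas up to and including Lemma \ref{lem:dictionary} are known in substance, and we include their proofs so that nothing is hidden. Viewing the internal space as a completion of the projected lattice follows Schlottmann \cite{Sch98} and Baake and Moody \cite{BM04}. Comparing two levels of a hierarchy by the pigeonhole principle is familiar from proofs of recognisability, such as \cite{Sol98}, and a related finiteness property, for pairs of patches of Meyer tilings, is used by Barge and Kellendonk \cite{BK13}. Our main contribution is to carry out such an argument on windows rather than on patterns, where it takes only a few lines (Lemma \ref{lem:finite} and Proposition \ref{prop:expansive}).

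\subsection*{How to read this article}
Section \ref{sec:setup} fixes the definitions, and Section \ref{sec:results} states the theorem precisely. Section \ref{sec:tools} contains four short lemmas which hold for any cut and project set. The theorem is proved in Section \ref{sec:proofs}. A reader who knows \cite{HKW25} may start at Subsection \ref{sec:finite}.

\section{Set-up, notation, and basic properties}\label{sec:setup}

\subsection{Patterns, local derivability and indistinguishability}
Let $\phy\cong\R^d$ carry any norm, and let $B_r$ be its closed ball of radius $r$ about the origin. A \textbf{pattern} is a finite tuple $\cP=(\cP_i)$ of subsets of $\phy$ whose union is a Delone set. Operations on tuples are applied componentwise. The \textbf{patch} of radius $r$ centred at $x\in\phy$ is $\cP[x,r]\coloneqq(\cP-x)\cap B_r$. We use this notation, and the next definition, for arbitrary subsets and finite tuples of subsets of $\phy$.

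\begin{definition}
We call $\cQ$ \textbf{locally derivable} from $\cP$, written $\cP\LD\cQ$, if there is $c\geq0$ such that $\cP[x,c]=\cP[y,c]$ implies $\cQ[x,0]=\cQ[y,0]$, for all $x,y\in\phy$. If also $\cQ\LD\cP$, we write $\cP\MLD\cQ$.

We call $\cP$ \textbf{locally indistinguishable} from $\cQ$, written $\cP\LI\cQ$, if every patch $\cP[x,r]$ equals $\cQ[y,r]$ for some $y$. If also $\cQ\LI\cP$, the two are \textbf{locally isomorphic}, written $\cP\LIs\cQ$.
\end{definition}

If $\cP\LD\cQ$ with radius $c$, then $\cP[x,r+c]$ determines $\cQ[x,r]$. All of these relations are transitive, are unaffected by translating either side, and persist when a linear automorphism is applied to both sides. A pattern $\cQ$ is \textbf{repetitive} if each of its patches occurs at a relatively dense set of centres. In that case $\cP\LI\cQ$ implies $\cP\LIs\cQ$, because every sufficiently large patch of $\cQ$ contains a copy of a given one.

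\begin{lemma}\label{lem:transfer}
If $\cP\LD\cQ$ and $\cP'\LIs\cP$, then $\cP'\LD\cQ'$ for some $\cQ'\LIs\cQ$. The same holds with $\MLD$ in place of $\LD$.
\end{lemma}

\begin{proof}
Let $c$ be the derivation radius, and define $\cQ'$ by setting $\cQ'[x,0]=\cQ[y,0]$ whenever $\cP'[x,c]=\cP[y,c]$. Then $\cP'[x,r+c]=\cP[y,r+c]$ implies $\cQ'[x,r]=\cQ[y,r]$, so the concatenated tuples $(\cP',\cQ')$ and $(\cP,\cQ)$ are locally isomorphic. Whether one half of such a tuple is locally derivable from the other depends only on the patches of the tuple.
\end{proof}

\subsection{Substitutional patterns}

\begin{definition}[\cite{HKW25}]
Let $L$ be a linear automorphism of $\phy$. A pattern $\cP$ is \textbf{$L$-sub} if $L\cP'\LD\cP$ for some $\cP'\LI\cP$. It is \textbf{$L$-Sub}, or \textbf{strongly $L$-substitutional}, if $L\cP'\MLD\cP$ for some $\cP'\LIs\cP$.
\end{definition}

A linear map is \textbf{expansive} if all of its eigenvalues have modulus greater than $1$, and \textbf{contractive} if they all have modulus less than $1$.

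\subsection{Euclidean cut and project sets}
A \textbf{cut and project scheme} $\mathcal S=(\tot,\phy,\intl,\Gamma)$ consists of a finite-dimensional real vector space $\tot=\phy\oplus\intl$, with both summands non-zero, and a lattice $\Gamma\subset\tot$. We write $u=u_\vee+u_<$ for the decomposition of a vector. Both projections are required to be injective on $\Gamma$, and $\Gamma_<$ to be dense in $\intl$. We fix an inner product on $\intl$.

Put $G\coloneqq\Gamma_\vee$. The \textbf{star map} is the isomorphism $G\to\Gamma_<$ given by $(\gamma_\vee)^\star=\gamma_<$. The \textbf{internal topology} on $G$ is that of the metric $|x^\star-y^\star|$. For $U\subseteq\intl$, let
\[
\Lambda(U)\coloneqq\{x\in G\mid x^\star\in U\}.
\]
We use two properties of these sets.
\begin{itemize}
\item[(F)] If $U$ is bounded, then $\Lambda(U)\cap B_r$ is finite for each $r$.
\item[(D)] If $U$ is open and non-empty, there is $\rho$ such that $\Lambda(U-t)$ meets $y+B_\rho$ for all $t\in\intl$ and $y\in\phy$.
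\end{itemize}
The first is discreteness of $\Gamma$. For the second, the images of the open sets $\intr(B_\rho)+U$ in the compact group $\tot/\Gamma$ increase with $\rho$, and they cover it since $\Gamma_<$ is dense. So $\tot=\Gamma+B_\rho+U$ for some $\rho$, and any $\gamma\in\Gamma$ with $\gamma+t-y\in B_\rho+U$ gives the required point $\gamma_\vee$.

A set is \textbf{topologically regular} if it is the closure of its interior. For such a set $U\subseteq\intl$, density of $\Gamma_<$ gives
\begin{equation}\label{eq:closure}
\Lambda(\intr U)\subseteq X\subseteq\Lambda(U)\quad\Longrightarrow\quad U=\cl(X^\star).
\end{equation}
A \textbf{window} is a tuple $W=(W_i)_{i=1}^\ell$ of compact, topologically regular subsets of $\intl$ whose union, denoted $W_0$, is non-empty. It is \textbf{non-singular} if no $\partial W_i$ meets $\Gamma_<$. Every window has a non-singular translate, by Baire's theorem. The tuple $\Lambda(W)$ is a pattern, by (D) and by (F) applied to $W_0-W_0$.

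\begin{lemma}\label{lem:stable}
Let $W$ be non-singular and $r\geq0$. There is an open neighbourhood $U$ of $0\in\intl$ such that $\Lambda(W-t)[x,r]=\Lambda(W)[0,r]$ for all $t\in\intl$ and $x\in\Lambda(U-t)$.
\end{lemma}

\begin{proof}
By (F), only finitely many $g\in G\cap B_r$ have $g^\star$ within distance $1$ of $W_0$, and none of these $g^\star$ lies on any $\partial W_i$. So $\Lambda(W-u)[0,r]=\Lambda(W)[0,r]$ for all $u$ in some open neighbourhood $U$ of $0$. Now take $u=t+x^\star$.
\end{proof}

Together with (D), this shows that $\Lambda(W)$ is repetitive, and that all non-singular translates of $W$ give locally isomorphic patterns. The \textbf{hull} $\Omega(\mathcal S,W)$ of any window is the set of patterns locally indistinguishable from $\Lambda(W')$, where $W'$ is a non-singular translate of $W$. It is thus a single local isomorphism class, and does not depend on $W'$.

\subsection{Constructability of windows}
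The topologically regular subsets of $\intl$ form a Boolean algebra, ordered by inclusion, under
\[
U\vee V=U\cup V,\qquad U\wedge V=\cl\intr(U\cap V),\qquad \neg U=\cl(\intl\setminus U).
\]

\begin{definition}
Let $\sB(W)$ be the subalgebra generated by the sets $W_i+g^\star$ with $g\in G$. A window $W'$ is \textbf{constructable} from $W$ if $\sB(W')\subseteq\sB(W)$. The two are \textbf{mutually constructable} if $\sB(W')=\sB(W)$.
\end{definition}

The three operations commute with homeomorphisms of $\intl$. They are also \textbf{local}: for open $K$, the intersection of the output with $K$ depends only on the intersections of the inputs with $K$. Near a point which lies on the boundary of no input, each input agrees with $\emptyset$ or $\intl$, so the operations there are the ordinary ones. For non-singular $W$ we therefore have the following.
\begin{itemize}
\item[(B)] No member of $\sB(W)$ has boundary meeting $\Gamma_<$. On $\sB(W)$, the map $U\mapsto\Lambda(U)$ turns $\vee$, $\wedge$ and $\neg$ into union, intersection and complement in $G$.
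\end{itemize}

\section{Characterisation of substitutional cut and project sets}\label{sec:results}

The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 3.1]{HKW25}}]\label{thm:main}
Take a cut and project scheme $\mathcal S$, a window $W$ and a linear map $L\colon\phy\to\phy$. The elements of $\Omega(\mathcal S,W)$ are $L$-Sub if and only if some linear map $M\colon\tot\to\tot$ has these properties:
\begin{enumerate}
\item $M(\Gamma)=\Gamma$;
\item $M(\phy)=\phy$ and $M|_{\phy}=L$;
\item $M(\intl)=\intl$;
\item with $A\coloneqq M|_{\intl}$, the windows $W-s$ and $A(W)$ are mutually constructable for some $s\in\intl$.
\end{enumerate}
When $L$ is expansive, $A$ is necessarily contractive, and {\rm(4)} may be weakened to
\begin{enumerate}
\item[(4a)] $W-s$ is constructable from $A(W)$ for some $s\in\intl$.
\end{enumerate}
\end{theorem}

In \cite{HKW25}, recognisability is also used to conclude that, for expansive $L$, the same conditions characterise the weaker property $L$-sub. One extra paragraph gives this too.

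\begin{theorem}\label{thm:weak}
If $L$ is expansive and some element of $\Omega(\mathcal S,W)$ is $L$-sub, then every element is $L$-Sub.
\end{theorem}

\begin{remark}\label{rem:reductions}
\begin{itemize}
\item[(a)] As in \cite{HKW25}, the colours may overlap, their boundaries may have positive measure, and the hull includes its singular elements.
\item[(b)] Both sides of the equivalence require $L$ to be invertible, so we assume this from now on.
\item[(c)] Since $\sB(W+t)=\sB(W)+t$, replacing $W$ by $W+t$ only changes $s$ to $s+t-At$ in (4) and (4a). We may therefore take $W$ to be non-singular.
\end{itemize}
\end{remark}

\section{Return vectors, local derivations, and finiteness in internal space}\label{sec:tools}

For the rest of the article $W$ is non-singular, and we abbreviate $\Lambda=\Lambda(W)$, $\Lambda_0=\Lambda(W_0)$, $\Omega=\Omega(\mathcal S,W)$ and $\sB=\sB(W)$.

\subsection{Elements of the hull and their return vectors}
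We begin with the usual description of the hull, compare \cite{Sch00,BLM07}.

\begin{lemma}\label{lem:sandwich}
If $\cQ\in\Omega$ has a point at the origin, there is $s\in\intl$ such that, for all $i$,
\[
\Lambda(\intr(W_i)-s)\subseteq\cQ_i\subseteq\Lambda(W_i-s).
\]
\end{lemma}

\begin{proof}
Choose $x_n$ with $\cQ[0,n]=\Lambda[x_n,n]$. Then $x_n\in\Lambda_0$, so each $\cQ_i\subseteq G$, and a subsequence of $(x_n^\star)$ converges to some $s\in W_0$. For $x\in G$ and $n\geq|x|$, we have $x\in\cQ_i$ if and only if $x^\star+x_n^\star\in W_i$. Pass to the limit along the subsequence.
\end{proof}

The set of \textbf{return vectors} of radius $r$ is
\[
D_r\coloneqq\{x-y\mid x,y\in\phy,\ \Lambda[x,r]=\Lambda[y,r]\}.
\]
Whether $v\in D_r$ can be read from the patches of radius $r+|v|$, so any element of $\Omega$ gives the same set in place of $\Lambda$. Part (b) below corresponds to the estimates on return vectors in \cite[Section 4.2]{HKW25}.

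\begin{lemma}\label{lem:small}
\begin{itemize}
\item[(a)] Every point of $\intl$ has arbitrarily small neighbourhoods belonging to $\sB$.
\item[(b)] The sets $D_r$, for $r$ large, lie in $G$ and form a basis of neighbourhoods of $0$ for the internal topology. Each of them generates $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\epsilon>0$, use \eqref{eq:closure} and compactness to choose a finite $F\subset\Lambda_0$ with $F^\star$ being $\epsilon$-dense in $W_0$. Then
\begin{equation}\label{eq:pin}
F^\star+t\subseteq W_0\quad\Longrightarrow\quad|t|\leq\epsilon.
\end{equation}
Indeed, let $w$ maximise $\langle\,\cdot\,,t\rangle$ on $W_0$, and take $x\in F$ with $|w-x^\star|\leq\epsilon$. From $\langle x^\star+t,t\rangle\leq\langle w,t\rangle$ we get $|t|^2\leq\epsilon|t|$.

The set $\bigwedge_{x\in F}(W_0-x^\star)\in\sB$ is a neighbourhood of $0$ by non-singularity, and has diameter at most $2\epsilon$ by \eqref{eq:pin}. Translating it by the dense group $\Gamma_<$ gives (a).

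Once every ball of radius $r$ meets $\Lambda_0$, we have $D_r\subseteq\Lambda_0-\Lambda_0\subseteq G$. By Lemma \ref{lem:stable} with $t=0$, the set $D_r$ is a neighbourhood of $0$. It generates $G$ because, by density, any two points of $\Gamma_<$ are joined by a finite chain in $\Gamma_<$ with steps as short as we please. Finally, by repetitivity, for large $r$ every ball of radius $r$ contains a translate of $F$ lying in $\Lambda_0$. Each $v\in D_r$ is then a difference $z-z'$ with $F+z$ and $F+z'$ contained in $\Lambda_0$, so $|v^\star|\leq2\epsilon$ by \eqref{eq:pin}.
\end{proof}

\subsection{Local derivations}
Next is the correspondence between local rules and constructions from \cite{BSJ91}. As in \cite{HKW25}, we do not assume that the derived set is a cut and project set.

\begin{lemma}\label{lem:dictionary}
\begin{itemize}
\item[(a)] If $U\in\sB$, then $\Lambda\LD\Lambda(U)$. In particular, $\Lambda\LD G$.
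\item[(b)] If $\Lambda\LD X$, where $X\subseteq G$ and $X^\star$ is bounded, then $U\coloneqq\cl(X^\star)$ belongs to $\sB$ and $X=\Lambda(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in G$, the patch $\Lambda[x,c]$ records exactly which of the sets
\begin{equation}\label{eq:tests}
\Lambda(W_i-g^\star),\qquad 1\leq i\leq\ell,\quad g\in G\cap B_c,
\end{equation}
contain $x$.

(a) For large $c$, every patch $\Lambda[x,c]$ with $x\in\phy$ is non-empty and lies in $G-x$, so it decides whether $x\in G$. Also, for large $c$, the set $\Lambda(U)$ is a Boolean combination in $G$ of the sets \eqref{eq:tests}, by (B). So the patch decides whether $x\in\Lambda(U)$.

(b) Let $c$ be the derivation radius, and cover $X^\star$ by a finite union $V\in\sB$ of translates of $W_0$. By (F) applied to $W_0-V$, only finitely many of the sets \eqref{eq:tests} meet $\Lambda(V)$. They decide which points of $\Lambda(V)$ lie in $X$, so $X$ is a finite Boolean combination of them and $\Lambda(V)$. By (B) we have $X=\Lambda(U)$ for some $U\in\sB$, and $U=\cl(X^\star)$ by \eqref{eq:closure}.
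\end{proof}

\subsection{Constructions of bounded radius}\label{sec:finite}
For $x\in\phy$ and $r\geq0$, let $\sB_{x,r}$ be the subalgebra of $\sB$ generated by the sets $W_i+g^\star$ with $g\in G$ and $|g-x|\leq r$. Thus $\sB=\bigcup_r\sB_{0,r}$, and $\sB_{x,r}+h^\star=\sB_{x+h,r}$ for $h\in G$. Although $\sB_{0,R}$ may be infinite, its members have only finitely many local pictures, in the following sense.

\begin{lemma}\label{lem:finite}
Let $R\geq0$.
\begin{itemize}
\item[(a)] For any infinite sequences $U_n\in\sB_{0,R}$ and $p_n\in\intl$, there are $n<m$ and $h\in G$ such that $U_n$ agrees with $U_m+h^\star$ on a neighbourhood of $p_n$.
\item[(b)] There is $\delta>0$ such that every non-empty member of $\sB_{0,R}$ contains an open ball of radius $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the open unit ball of $\intl$. By (D), there is $\rho$ such that for each $p\in\intl$ we can choose $g_p\in G\cap B_\rho$ with $p+g_p^\star\in K$. Call $(U+g_p^\star)\cap K$ the \emph{picture} of $U\in\sB_{0,R}$ at $p$. We have $U+g_p^\star\in\sB_{0,R+\rho}$ and, by (F) applied to $K-W_0$, only finitely many generators of this algebra meet $K$. As the Boolean operations are local, there are only finitely many pictures in all.

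For (a), choose $n<m$ so that the picture of $U_n$ at $p_n$ equals that of $U_m$ at $p_m$, and put $h=g_{p_m}-g_{p_n}$. For (b), the picture of $U$ at an interior point has non-empty interior, so take $\delta$ small enough that each picture with non-empty interior contains a ball of radius $\delta$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first restate the conditions of Theorem \ref{thm:main}. Given a linear automorphism $A$ of $\intl$ and $s\in\intl$, write $M=L\oplus A$ and $\psi(t)=A^{-1}(t-s)$.

\begin{definition}
The pair $(A,s)$ is a \textbf{lift} of $L$ if $M\Gamma\subseteq\Gamma$ and $\psi\sB\subseteq\sB$. The lift is \textbf{exact} if both inclusions are equalities.
\end{definition}

The inclusion $M\Gamma\subseteq\Gamma$ says that $LG\subseteq G$ and $(Lx)^\star=Ax^\star$ for all $x\in G$. If $M\Gamma=\Gamma$, then $A\Gamma_<=\Gamma_<$, and so
\[
\sB(AW)=A\sB,\qquad \sB(\psi W)=\psi\sB,\qquad \sB(W-s)=A\psi\sB.
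\]
Hence conditions (1--3) and (4a) provide a lift, while conditions (1--4) say precisely that there is an exact lift.

\subsection{Exact lifts and substitutions}
We start with the easier direction.

\begin{proposition}\label{prop:sufficient}
If $L$ has an exact lift, then every element of $\Omega$ is $L$-Sub.
\end{proposition}

\begin{proof}
Since $\sB(\psi W)=\sB$, the window $\psi W$ is non-singular by (B), and hence so is $A\psi W=W-s$. Lemma \ref{lem:dictionary}(a), applied to both $W$ and $\psi W$, gives $\Lambda\MLD\Lambda(\psi W)$. Applying $L$, we obtain $L\Lambda\MLD\Lambda(W-s)\in\Omega$. Given $\cP\in\Omega$, Lemma \ref{lem:transfer} now provides $\cR\LIs L\Lambda$ with $\cR\MLD\cP$. Take $\cP'=L^{-1}\cR$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If some element of $\Omega$ is $L$-sub, then $L$ has a lift. If some element is $L$-Sub, then $L$ has an exact lift.
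\end{proposition}

\begin{proof}
By Lemma \ref{lem:transfer}, there is $\cQ\in\Omega$ with $L\Lambda\LD\cQ$, and with $L\Lambda\MLD\cQ$ in the $L$-Sub case. Translate $\cQ$ to have a point at the origin, and take $s$ from Lemma \ref{lem:sandwich}.

\emph{The lattice.} Let $c$ be the radius of the derivation $L\Lambda\LD\cQ$. Given $r$, take $r'$ so large that $LB_{r'}\supseteq B_{r+c}$. Then $\Lambda[x,r']$ determines $\cQ[Lx,r]$, so $LD_{r'}\subseteq D_r$. By Lemma \ref{lem:small}(b), it follows that $L$ maps $G$ into $G$, continuously for the internal topology. So $x^\star\mapsto(Lx)^\star$ is a uniformly continuous endomorphism of the dense subgroup $\Gamma_<$. It extends to a continuous additive, and hence linear, map $A\colon\intl\to\intl$. The map $M=L\oplus A$ sends $\Gamma$ into itself, injectively since $L$ is injective. Thus $M\Gamma$ has full rank, and $A$ is invertible.

\emph{The window.} Fix $i$ and $g\in G$, and put
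\[
X=G\cap L^{-1}(\cQ_i+g),\qquad U=\psi(W_i+g^\star).
\]
The choice of $s$ gives $\Lambda(\intr U)\subseteq X\subseteq\Lambda(U)$, so $\cl(X^\star)$ is the compact set $U$, by \eqref{eq:closure}. Both $G$ and $L^{-1}\cQ$ are locally derivable from $\Lambda$, and therefore so is $X$. By Lemma \ref{lem:dictionary}(b), we have $U\in\sB$ and $X=\Lambda(U)$. Thus $\psi$ maps every generator of $\sB$ into $\sB$, and $(A,s)$ is a lift.

\emph{Exactness.} In the $L$-Sub case we also have $L^{-1}\cQ\LD\Lambda$. The first step, applied to this derivation, gives $L^{-1}G\subseteq G$, so $M\Gamma=\Gamma$. The second step, with $g=0$, now reads $L^{-1}\cQ=\Lambda(\psi W)$, where $\psi W$ is non-singular by (B). So $\Lambda(\psi W)\LD\Lambda$, and Lemma \ref{lem:dictionary}(b) for the window $\psi W$ shows that each $W_i$ lies in $\sB(\psi W)=\psi\sB$. Hence $\sB\subseteq\psi\sB$.
\end{proof}

\subsection{Expansive inflations}
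What remains is a statement about windows, and its proof makes no reference to patterns.

\begin{proposition}\label{prop:expansive}
If $L$ is expansive, then every lift $(A,s)$ is exact and has $A$ contractive.
\end{proposition}

\begin{proof}
Choose the norm on $\phy$ so that $|L^{-1}x|\leq\theta|x|$ for all $x$, with $\theta<1$. For $U\subseteq\intl$, $h\in G$ and $n\geq0$ we have
\begin{equation}\label{eq:equivariance}
\psi^n\bigl(U+(L^nh)^\star\bigr)=\psi^nU+h^\star.
\end{equation}
In particular, each algebra in the chain $\sB\supseteq\psi\sB\supseteq\psi^2\sB\supseteq\cdots$ is invariant under translation by $\Gamma_<$.

There is a constant $c$ such that $\psi(W_i+g^\star)\in\sB_{L^{-1}g,\,c}$ for all $i$ and all $g\in G$. Indeed, by \eqref{eq:equivariance} this condition depends only on $i$ and the class of $g$ in the finite group $G/LG$, and each instance holds for large $c$. It follows that $\psi\sB_{x,r}\subseteq\sB_{L^{-1}x,\,\theta r+c}$ and so, by induction,
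\begin{equation}\label{eq:radius}
\psi^n\sB_{x,r}\subseteq\sB_{L^{-n}x,\,\theta^nr+C},\qquad\text{where } C=\frac{c}{1-\theta}.
\end{equation}
We shall apply Lemma \ref{lem:finite} to $\sC\coloneqq\sB_{0,C+1}$. Let $\delta$ be the constant that it provides.

\emph{Step 1: $A$ is contractive.} By Lemma \ref{lem:small}(a), there is a non-empty $U\in\sB$ of diameter at most $\delta$. For large $n$ we have $\psi^nU\in\sC$, by \eqref{eq:radius}, so $\psi^nU$ contains a ball of radius $\delta$. The affine map $\psi^{-n}$ has linear part $A^n$ and carries this ball into $U$. Thus $\|A^n\|\leq\frac12$.

\emph{Step 2: $\psi\sB=\sB$.} Fix $i$ and $p\in W_i$. By \eqref{eq:radius}, all of the sets $\psi^nW_i$ lie in $\sC$. So Lemma \ref{lem:finite}(a) gives $n<m$ and $h\in G$ such that $\psi^nW_i$ agrees near $\psi^np$ with $\psi^mW_i+h^\star\in\psi^m\sB$. Applying $\psi^{-n}$, we see that $W_i$ agrees near $p$ with some
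\[
V_p\in\psi^{m-n}\sB\subseteq\psi\sB.
\]
By Lemma \ref{lem:small}(a), transported by the homeomorphism $\psi$, there is a neighbourhood $N_p\in\psi\sB$ of $p$ so small that $W_i\cap N_p=V_p\cap N_p$. Then $W_i\wedge N_p=V_p\wedge N_p\in\psi\sB$. Finitely many of the $N_p$ cover the compact set $W_i$, which is therefore a finite join of sets $W_i\wedge N_p$ and so lies in $\psi\sB$. As $\psi\sB$ is $\Gamma_<$-invariant, it contains $\sB$.

\emph{Step 3: $M\Gamma=\Gamma$.} (This is a hypothesis in Theorem \ref{thm:main}, so the step is needed only for Theorem \ref{thm:weak}.) Let $u=M^{-n}\gamma$, where $n\geq0$ and $0\neq\gamma\in\Gamma$, and suppose that $|u_\vee|\leq1$. By \eqref{eq:radius} with $r=0$, both $U\coloneqq\psi^nW_0$ and $U+u_<=\psi^n(W_0+\gamma_<)$ lie in $\sC$. Since $u_<=A^{-n}\gamma_<\neq0$, the non-empty compact set $U$ is not contained in $U+u_<$. So $U\wedge\neg(U+u_<)\in\sC$ is non-empty, and contains an open ball of radius $\delta$, with centre $p$ say. The point $p+u_<$ is interior to $U+u_<$, so it is outside this ball, and $|u_<|\geq\delta$. We have shown that a fixed neighbourhood of the origin in $\tot$ contains no non-zero point of any of the lattices $M^{-n}\Gamma$. Their covolumes, which are proportional to $[\Gamma:M\Gamma]^{-n}$, are therefore bounded away from zero. Hence $[\Gamma:M\Gamma]=1$.
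\end{proof}

\begin{remark}
Step 3 is the counterpart, in internal space, of the principle that relatively short return vectors of large patches are periods, which is used in \cite{Sol98,Wal25}.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
By Propositions \ref{prop:sufficient} and \ref{prop:necessary}, the elements of $\Omega$ are $L$-Sub if and only if $L$ has an exact lift, that is, if and only if (1--4) hold. Now let $L$ be expansive. Conditions (1--3) and (4a) provide a lift, so by Proposition \ref{prop:expansive} they imply both (4) and that $A$ is contractive. This proves Theorem \ref{thm:main}.

If $L$ is expansive and some element of $\Omega$ is $L$-sub, then $L$ has a lift by Proposition \ref{prop:necessary}. The lift is exact by Proposition \ref{prop:expansive}, so every element of $\Omega$ is $L$-Sub by Proposition \ref{prop:sufficient}. This proves Theorem \ref{thm:weak}.
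\end{proof}

\end{document}
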